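# Average, amplify, inhibit: Finite-state protocols for community detection down to the Kesten–Stigum threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the opportunistic model, each round activates a uniformly random edge of an $n$-node graph, and its two anonymous endpoints update their states. The known community-detection protocols for this model need memory that grows with $n$. We show that a constant number of states suffices, with no clock, no leader and no knowledge of $n$.

For the sparse stochastic block model, we give a finite-state protocol that achieves weak recovery everywhere above the Kesten–Stigum threshold. It takes $O(n\log n)$ rounds, which is optimal even with unbounded memory. For two symmetric communities, finite automata therefore succeed exactly when any algorithm can.

For almost-regular clustered graphs of any degree, with constant spectral gaps, we give a finite-state protocol that labels all but an $\varepsilon$ fraction of the nodes correctly. It takes $O(n\log n)$ rounds from *every* initial configuration. Both protocols keep their guarantees for $e^{\Omega(n)}$ rounds.

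## 1 Introduction

Suppose that the nodes of an anonymous network meet in pairs. In each round a uniformly random edge becomes active, and its endpoints update their states by a common rule. This is the scheduler of population protocols [AAD+06]. Becchetti et al. [BCM+18] asked whether such meetings let nodes find their communities with minimal work, storage and communication. They showed that, on regular clustered graphs, it suffices to average real values and to read them within a suitable time window.

The agents of a population protocol, however, are finite automata, and averaging is not a finite-state process. A random initial state carries a community signal of order $n^{-1/2}$ per node. Averaging damps everything else until this signal shows, so the nodes need growing precision and must know when to look. With constant memory, every meeting adds an error far larger than the signal. Amplifying the signal does not obviously help, because it also drives some registers into saturation and makes the process nonlinear. This leads to two questions.

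*Can nodes with constant memory and no sense of time find their communities? If so, can they reach the detection threshold of the sparse block model?*

We answer both affirmatively. Each node keeps two low-precision numbers. The first is slowly averaged and amplified. The second is quickly averaged and inhibits the first. The community structure then emerges as a stable pattern.

### 1.1 Our results

**The sparse block model.** For every block model with constant parameters and equal expected degrees above the Kesten–Stigum threshold, a finite-state protocol achieves weak recovery in $O(n\log n)$ rounds (Theorem 5.1). The number of communities is arbitrary. For two symmetric communities with edge probabilities $a/n$ and $b/n$, the condition is
$$(a-b)^2>2(a+b),$$
and no algorithm succeeds when it fails [MNS15]. The number of rounds is optimal up to a constant factor (Proposition 5.2).

**Clustered graphs.** On almost-regular clustered graphs, a finite-state protocol reaches a $(1-\varepsilon)$-correct labeling from any initial configuration in $O(n\log n)$ rounds, and keeps it for $e^{\Omega(n)}$ rounds (Theorem 4.1). It is thus loosely stabilizing in the sense of [SNY+12]. The number of states depends on neither $n$ nor the degree.

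**Symmetry breaking with constant precision.** Both results follow from Theorem 3.1. Its main step shows that a finite-state process with constant step size leaves an unstable equilibrium in $O(\log n)$ meetings per node, on graphs that may have bounded degree.

**Limitations.** The constants are large. The protocols depend on the block-model parameters, or on a number lying in the spectral gap. Theorem 4.1 needs the second Laplacian eigenvalue to be bounded away from zero, so it does not cover the very sparse cuts also treated in [BCM+18]. Theorem 5.1 needs a clean start, and we do not claim that its accuracy is optimal.

### 1.2 Comparison to previous work

Distributed community detection by averaging was introduced in the synchronous setting in [BCN+17]. The opportunistic protocols of [BCM+18] need regular graphs, real values and counters that grow with $n$. Their high-probability versions take $O(n\log^2 n)$ rounds. Mallmann-Trenn, Musco and Musco [MMM18] removed regularity by using Oja's algorithm. Their protocol uses real values, synchronized phases and polylogarithmic work per node. In the block model with edge probabilities $p,q$, it requires $n(p-q)=\Omega(\sqrt{n(p+q)\log n})$.

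The closest constant-memory results concern synchronous voting. Cruciani, Natale and Scornavacca [CNS19] show that 2-Choices finds the communities with constant probability from a random start. They need regular graphs of degree $\Omega(\sqrt n)$ whose cut holds an $O(n^{-1/2})$ fraction of the edges. Shimizu and Shiraga [SS19] determine when suitable configurations are metastable in block models of degree $\omega(\log n)$. Neither dynamics can work from every start, since consensus is absorbing.

The Kesten–Stigum threshold was predicted in [DKMZ11] and reached by centralized algorithms in [Mas14, MNS18, BLM18, AS18]. With growing memory, the nodes of a sparse graph could draw identifiers and simulate such an algorithm. Finite automata cannot store identifiers.

We borrow several ideas.

- The Bethe Hessian was proposed in [SKZ14] and analyzed in [MRW24, SZ25, DM26]. Lemmas C.1 and C.2 are variants of arguments in those papers.
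- Activator–inhibitor dynamics go back to Turing [Tur52], and were studied on networks in [NM10]. A deterministic saturating dynamics for community detection appears in [CJV+26].
- Escape from unstable equilibria is a classical topic [Pem90]. We take from [JGN+17] the idea of comparing runs shifted along the unstable direction.
- Our rounding is a form of dithering [GS93], and the stamps of Section 5 come from [AAFJ08].

### 1.3 Roadmap of the paper

Section 2 defines the process and Section 3 states the general theorem about it. Sections 4 and 5 treat clustered graphs and the sparse block model. Complete proofs are in the appendix.

## 2 Preliminaries

The graph has $n$ nodes, $m$ edges, degrees $d_u$, adjacency matrix $A$ and degree matrix $D$. Its normalized Laplacian $\mathcal L$ has eigenvalues $0=\lambda_1\le\lambda_2\le\cdots$. We write $\|\cdot\|$ for the Euclidean and operator norms, and always take $n$ sufficiently large.

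A *finite-state protocol* consists of a finite set of states, a table of probabilities for the transitions of the two endpoints, and an output in $\{\pm1\}$ for each state. None of these depends on $n$.

**Definition 2.1 (Clustered graphs).** Let $\chi\in\{\pm1\}^n$ indicate a balanced partition. The graph is *$(\theta,\gamma,\beta)$-clustered* if all degrees lie in $(1\pm\beta)d$ for some $d$, and
$$\gamma\le\lambda_2\le\theta-\gamma,\qquad \lambda_3\ge\theta+\gamma,\qquad \|\mathcal L\chi-\lambda_2\chi\|\le\beta\sqrt n .$$

The clustered regular graphs of [BCM+18] with constant $\lambda_2$ and $\lambda_3-\lambda_2$ satisfy this with $\beta=0$.

**Definition 2.2 (Sparse block model).** Fix a positive distribution $\pi$ on a finite set of communities, and a symmetric matrix $(a_{ij})$ with positive entries. Nodes receive independent labels $\sigma_u\sim\pi$. Each pair $u,v$ is then an edge independently with probability $a_{\sigma_u\sigma_v}/n$. We assume that all rows of $T=(a_{ij}\pi_j)$ have the same sum $d>1$.

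The eigenvalues of $T$ are $d=\mu_1>|\mu_2|\ge\cdots$. Its eigenfunctions $\varphi_1=1,\varphi_2,\dots$ are taken orthonormal in $L^2(\pi)$. The model is *above the Kesten–Stigum threshold* if $\mu_2^2>d$.

Our process has global parameters $\eta,r,g,B,R,S$ and local parameters $h_u,\omega_u$. We assume that $1/\eta$ is an integer. Let $\operatorname{clip}$ be the projection onto $[-1,1]$, and let
$$\Psi(s)=\tfrac g2\big(|s|-\tfrac12\big)_+^2,\qquad \psi=\Psi'.$$
A *noise variable* has density proportional to $(1+\eta^2)^{-\lfloor |s|/\eta^4\rfloor}$.

> **Algorithm 1: Average-Inhibit** (for a node $u$ meeting $v$)
>
> **State:** two points $X_u,Y_u$ of the grid $\eta^4\mathbb Z\cap[-1,1]$.
>
> **Decode:** with fresh noise variables $Z,Z'$, let $x_u=\operatorname{clip}(X_u+Z)$ and $y_u=\operatorname{clip}(Y_u+Z')$.
>
> **Update:** compute
> $$\tilde x_u=x_u+\eta\big(rx_v-h_ux_u-\omega_u(\psi(x_u)+By_u)\big),$$
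> $$\tilde y_u=y_u+\eta S\big(R(y_v-y_u)+\omega_u(x_u-2y_u)\big).$$
>
> **Encode:** round $\tilde x_u$ and $\tilde y_u$ to adjacent grid points, independently and without bias. Store the results as $X_u,Y_u$.

The real numbers serve only to describe a finite transition table. When the parameters are rational, so are the entries of this table, because they are integrals of rational piecewise polynomials over rational polytopes.

## 3 Analysis of the Process

Fix a scale $\nu>0$ for the degrees, and define
$$L=\frac{D-A}{\nu},\qquad H=\frac{\operatorname{diag}(d_uh_u)-rA}{\nu},\qquad W=\frac{\operatorname{diag}(d_u\omega_u)}{\nu},$$
$$K=(2W+RL)^{-1}W,\qquad M=-H-BWK .$$
When $S$ is large, $y$ follows $Kx$. Then $x$ follows the gradient flow of the *energy*
$$\mathcal E(x)=-\tfrac12x^\top Mx+\sum_uW_{uu}\Psi(x_u).$$
Note that $M$ is symmetric.

**Definition 3.1 (Admissible instances).** Let $\kappa\ge2$, $0<\gamma\le1$ and $k\ge1$. An instance is *$(\kappa,\gamma,k)$-admissible* if $|r|,|h_u|\le\kappa$, if $B,R,\omega_u,d_u/\nu\in[1/\kappa,\kappa]$, and if there are $\chi_0,\dots,\chi_k\in[-\kappa,\kappa]^n$ such that:

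- **(A1)** $H\succeq\gamma I-\frac\kappa n\sum_{i=0}^k\chi_i\chi_i^\top$.
- **(A2)** $M\preceq-\gamma I+\frac\kappa n\sum_{i=1}^k\chi_i\chi_i^\top$.
- **(A3)** $x^\top Mx\ge\gamma\|x\|^2$ on some $k$-dimensional subspace.

**Theorem 3.1 (Pattern formation).** *Given $\kappa,\gamma,k$, let $g=16\kappa^3$. There are an integer $S$ and $\varepsilon_0>0$ such that the following holds for all sufficiently small $\delta$, and all $\eta$ sufficiently small in terms of $\delta$. Put*
$$\mathcal E_\delta=\sup\{\mathcal E(x):x\in[-1,1]^n,\ \|\nabla\mathcal E(x)\|^2\le\delta n,\ \mathcal E(x)\le-\varepsilon_0n\}.$$
*There are $c,C>0$ such that, on every admissible instance and from every initial configuration, with probability at least $1-n^{-c}$,*
$$\mathcal E(X^{(t)})\le\mathcal E_\delta+\delta n\qquad\text{and}\qquad\sum_{i=1}^k\langle\chi_i,X^{(t)}\rangle^2\ge\frac{\varepsilon_0}{\kappa}\,n^2$$
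*for all $Cn\log n\le t\le e^{cn}$.*

### Proof of Theorem 3.1: An outline

The energy decreases until the process nears a critical point. Every critical point other than $0$ has energy at most $-\varepsilon_0n$. The difficulty is to leave the neighborhood of $0$, where the rounding errors dominate the drift.

Two runs of a finite-state chain cannot differ by a tiny amount at each node. We therefore study the values that the nodes *will decode at their next meetings*. These form a Markov chain on a continuous space, with no approximation involved. Two copies of this chain can be coupled so that rounding nearly preserves their difference, however small it is (Lemma A.1).

Near $0$ few nodes are saturated, and saturation only adds damping. So an indefinite quadratic form of the difference has positive drift (Lemma A.3). An $\ell_p$ estimate, with $p$ slightly above $2$, shows that the difference stays spread over many nodes. The form then grows exponentially with high probability, and the two copies cannot both stay near $0$.

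Finally, we couple polynomially many copies whose laws are almost identical. At most one of them stays near $0$, so each is unlikely to stay (Lemma A.4).

## 4 Clustered Graphs

Run Algorithm 1 with $r=1$, $h_u=1-\theta$, $\omega_u=1$, $B=6$ and $R=12/\gamma^2$. Each node outputs the sign of $X_u$. The first update becomes
$$\tilde x_u=x_u+\eta\big((x_v-x_u)+\theta x_u-\psi(x_u)-6y_u\big).$$

**Theorem 4.1.** *For all rational $\theta\in(0,2)$ and $\gamma\in(0,1]$, and every $\varepsilon>0$, there are $\beta,c,C>0$ and a choice of $g,S,\eta$ with the following property. On every $(\theta,\gamma,\beta)$-clustered graph and from every initial configuration, with probability at least $1-n^{-c}$, there is a sign $s$ such that at least $(1-\varepsilon)n$ nodes $u$ output $s\chi_u$ in each round $t\in[Cn\log n,e^{cn}]$.*

The theorem applies, for example, to two equal communities with edge probabilities $p=\omega(\log n/n)$ and $q$, where $q/p\in(0,1)$ is fixed. Standard matrix concentration gives $\lambda_2=2q/(p+q)+o(1)$, $\lambda_3=1-o(1)$ and $\beta=o(1)$.

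### Proof of Theorem 4.1: An overview

Amplification makes the directions $\mathbf 1$ and $\chi$ unstable. Inhibition restores the stability of $\mathbf 1$ and barely affects $\chi$. Up to an error $O(\beta)$, the energy is then a double well with minima at $\pm a_*\chi$, where $a_*>1/2$. The proof is in Appendix B.

## 5 The Sparse Block Model

Assume $\mu_2^2>d$. Choose a rational $r$ that has the sign of $\mu_2$, is not an eigenvalue of $T$, and satisfies $\sqrt d<|r|<|\mu_2|$. The *Bethe Hessian* is
$$H_r=(r^2-1)I-rA+D .$$
We want to run Algorithm 1 with $H=H_r+2\gamma I$. For this, nodes must learn their degrees, and nodes of large degree must drop out. Both are achieved with a constant number $\Gamma$ of colors.

> **Algorithm 2: Bethe-Labeling** (for a node $u$ meeting $v$)
>
> **Initialization:** at its first meeting, $u$ picks a uniform color in $[\Gamma]$. It is *alive*, has one empty slot per color, and has $X_u=Y_u=0$.
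>
> **Stamps:** compare the stamp in $u$'s slot for the color of $v$ with the stamp in $v$'s slot for the color of $u$. An empty slot counts as a special value. If the two differ, both nodes die permanently. In either case, both slots receive the same fresh random bit as a stamp, and record whether the partner is alive. Dead nodes keep performing this step.
>
> **Update:** if both nodes are alive, run one step of Algorithm 1 with
> $$\omega_u=1/\hat d'_u,\qquad h_u=(r^2-1+2\gamma+\hat d_u)/\hat d'_u .$$
> Here $\hat d_u$ counts the nonempty slots of $u$, and $\hat d'_u$ counts those that record a live partner.
>
> **Labeling:** after each Update step, draw a new output in $\{\pm1\}$ with mean $X_u$. A node that is dead, or has no slot recording a live partner, outputs $+1$.

**Theorem 5.1.** *If $\mu_2^2>d$, the parameters of Algorithm 2 and constants $c,C>0$ can be chosen, depending only on the model, so that the following holds with probability $1-o(1)$. In every round $t\in[Cn\log n,e^{cn}]$, there are two communities whose fractions of nodes with output $+1$ differ by at least $c$. If the model has two communities, this difference has the same sign in all these rounds.*

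This is weak recovery in the sense of [AS18]. For two symmetric communities it says that, up to one global flip, a fraction at least $1/2+\Omega(1)$ of the outputs is correct in every such round.

**Proposition 5.2.** *For each model of Definition 2.2 there is $c>0$ with the following property. Take any protocol, with unbounded memory, whose nodes start in the same state, and any $t\le cn\log n$. The fractions of outputs $+1$ in the communities at round $t$ differ by $o(1)$ in probability.*

### Proof of Theorem 5.1: An overview

After $O(n\log n)$ rounds, the surviving nodes span a fixed graph of bounded degree and know their degrees. Theorem 3.1 allows any initial configuration, so no node needs to detect this moment.

It remains to verify admissibility. The spectrum of the non-backtracking matrix bounds the number of negative eigenvalues of $H_r$. Local test vectors account for all of them, which gives (A1) and (A2). The same vectors survive the removal of dead nodes and are hardly affected by inhibition, which gives (A3). The proofs are in Appendix C.

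# Appendix

## A Proofs for Section 3

Constants $c,C$ depend only on $\kappa,\gamma,k$. So do the numbers $S,\rho,p$ chosen below, which we absorb into the constants once they are fixed. We choose $\delta$ next and $\eta$ last. Constants $c_\eta,C_\eta$ may also depend on $\delta$ and $\eta$.

The symbol $\partial$ denotes the increment over one round. Expectations of increments are conditional on the past.

### A.1 The decoded chain

The matrix $2W+RL$ is strictly diagonally dominant with nonpositive off-diagonal entries, so $K$ is entrywise nonnegative. Since $L\mathbf 1=0$, its rows sum to $1/2$. Also $K^\top=WKW^{-1}$. Hence the absolute row sums and operator norms of $H,L,W,K,K^\top,M$ are bounded by a constant independent of $S$.

Write $z=(x,y)\in[-1,1]^{2n}$, and let $z_e$ be the four coordinates at the endpoints of an edge $e$. The Update step adds a vector $\eta F_e(z)$ supported on these coordinates, where $F_e$ is a bounded Lipschitz function of $z_e$. Each node is active with probability at most $C/n$. So for any fixed vector $w$,
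$$\mathbb E\|w_e\|^s\le C\|w\|_s^s/n\qquad(2\le s\le3).\tag{1}$$

Put $\bar y=y-Kx$ and $\tau=\eta\nu/m$, so that $c\eta/n\le\tau\le C\eta/n$. Summing over the edges gives $\mathbb E\,\eta F_e(z)=\tau f(z)$, where
$$f(z)=\big(-Hx-W\psi(x)-BWy,\ \ S(Wx-(2W+RL)y)\big).$$
Equivalently,
$$f(z)=\big(-\nabla\mathcal E(x)-BW\bar y,\ \ -S(2W+RL)\bar y\big).\tag{2}$$

For $S\ge\kappa$ and small $\eta$, the updated values lie in $[-1+\eta,1-\eta]$. Indeed, if $|x_u|\ge3/4$ then $\omega_u|\psi(x_u)|\ge4\kappa^2$, while the other terms in the bracket total at most $3\kappa^2$. If $|x_u|<3/4$ the claim is immediate. Finally, $|\tilde y_u|\le1-\eta S\omega_u$.

At time $t$, attach to each node the noise variables that it will use at its next meeting. Let $z^{(t)}$ be the resulting vector of decoded values. Given the stored states and active edges up to time $t$, these pending variables are independent noise variables.

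The process $z^{(t)}$ is a Markov chain. In one round it picks $e$ and computes $z+\eta F_e(z)$. It then independently replaces each of the four updated values $a$ by $\operatorname{clip}(\operatorname{round}(a)+Z)$, with a fresh $Z$.

The noise density is unimodal and at most $\eta^{-2}$. It satisfies $\mathbb P(|Z|\ge s)\le2e^{-s/(2\eta^2)}$, and hence $\mathbb EZ^2\le C\eta^4$.

**Lemma A.1 (Rounding preserves small differences).** *There is a map $\mathcal N$ such that, for $U$ uniform on $(0,1)$, the variable $\mathcal N(a,U)$ has the law of $\operatorname{clip}(\operatorname{round}(a)+Z)$. For distinct $a,a'\in[-1+\eta,1-\eta]$, the quotient*
$$J=\frac{\mathcal N(a',U)-\mathcal N(a,U)}{a'-a}$$
*satisfies $0\le J\le1+\eta^2$ and $\mathbb E(J-1)^2\le\mathbb E|J-1|\le C\eta^2$.*

*Proof.* Let $\mathsf F_a$ be the distribution function of $\operatorname{round}(a)+Z$, and set $\mathcal N(a,U)=\operatorname{clip}(\mathsf F_a^{-1}(U))$.

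Suppose that $a$ lies between consecutive grid points $a_0<a_1$. Then $\frac{d}{ds}\mathsf F_a(s)$ is a convex combination of the values of the noise density at $s-a_0$ and $s-a_1$. Also, $-\frac{d}{da}\mathsf F_a(s)$ is the mean of this density over $[s-a_1,s-a_0]$. On this interval the density varies by a factor at most $1+\eta^2$.

So the difference quotients of $a\mapsto\mathsf F_a^{-1}(U)$ lie in $[(1+\eta^2)^{-1},1+\eta^2]$. Clipping can only decrease them, and it keeps them nonnegative. It occurs with probability at most $2\,\mathbb P(|Z|\ge\eta/2)\le C\eta^2$. ∎

We couple copies of the chain by using the same edges and the same uniform variables. For two copies $z,z'$, write
$$\Delta=z'-z=(\xi,\zeta),\qquad\bar\zeta=\zeta-K\xi,\qquad b=\eta\big(F_e(z')-F_e(z)\big).$$
Then $\|b\|\le C\eta\|\Delta_e\|$, and each active coordinate $\Delta_i$ becomes $J_i(\Delta_i+b_i)$. Lemma A.1 and (1) give
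$$\|\partial\Delta\|\le C\|\Delta_e\|,\qquad\mathbb E\|\partial\Delta\|^2\le\frac{C\eta^2}{n}\|\Delta\|^2,\qquad\|\mathbb E\,\partial\Delta-\tau\dot\Delta\|\le\frac{C\eta^2}{n}\|\Delta\|,\tag{3}$$
where $\dot\Delta=f(z')-f(z)$. For the last bound, test against a vector $w$ and use $\mathbb E\|w_e\|\|\Delta_e\|\le C\|w\|\|\Delta\|/n$.

By (2), the two components of $\dot\Delta$ are
$$\dot\xi=(M-\Lambda)\xi-BW\bar\zeta,\qquad\dot\zeta=-S(2W+RL)\bar\zeta .\tag{4}$$
Here $\Lambda$ is diagonal, and $\Lambda_{uu}\in[0,g\kappa^2]$ is $W_{uu}$ times a difference quotient of $\psi$. We take $\Lambda_{uu}=0$ when $|x_u|,|x'_u|\le1/2$.

### A.2 Two Lyapunov functions

By (A2) and (A3), $M$ has $k$ eigenvalues at least $\gamma$, and all the others are at most $-\gamma$. Let $\Pi$ be the orthogonal projection onto the span of the first $k$ eigenvectors.

**Lemma A.2 (Delocalization).** *For every $\varepsilon>0$, each unit vector in the range of $\Pi$ is within $\varepsilon$ of a vector with entries at most $C(\varepsilon)/\sqrt n$ in modulus. Consequently, if $\rho$ is small enough and $\|x\|,\|x'\|\le\rho\sqrt n$, then*
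$$\langle(2\Pi-I)\xi,(M-\Lambda)\xi\rangle\ge\tfrac\gamma2\|\xi\|^2 .\tag{5}$$

*Proof.* Let $\mathsf X$ have columns $\chi_1/\sqrt n,\dots,\chi_k/\sqrt n$. For $w$ in the range of $\Pi$, (A2) gives $\kappa\|\mathsf X^\top w\|^2\ge2\gamma\|w\|^2$. So every unit vector in this range equals $\Pi\mathsf Xa$ for some $a$ with $\|a\|\le C$.

Choose a polynomial $\mathsf p$ that is uniformly close to $1$ on $[\gamma,C]$ and to $0$ on $[-C,-\gamma]$. Then $\mathsf p(M)\mathsf Xa$ is the required approximation, because $M$ has bounded absolute row sums.

The matrix $\Lambda$ has at most $8\rho^2n$ nonzero entries. Hence $\|\Lambda\Pi\|\le C\varepsilon+C\,C(\varepsilon)\rho$. This is at most $\gamma/4$ if we choose $\varepsilon$ and then $\rho$ small. The left side of (5) is at least
$$\gamma\|\xi\|^2+\langle\xi,\Lambda\xi\rangle-2\langle\Lambda\Pi\xi,\xi\rangle\ge\tfrac\gamma2\|\xi\|^2.\qquad∎$$

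Let $\mathbb B=\{z:\|z\|\le\rho\sqrt n\}$, and define
$$\mathcal F(z)=\mathcal E(x)+\tfrac12\|\bar y\|^2,\qquad\mathcal G(z)=\frac{\|\nabla\mathcal E(x)\|^2+\|\bar y\|^2}{n},$$
$$\mathcal Q(\Delta)=\langle(2\Pi-I)\xi,\xi\rangle-\|\bar\zeta\|^2 .$$

**Lemma A.3.** *If $S$ is large enough, then:*

1. *$\langle\nabla\mathcal F(z),f(z)\rangle\le-n\mathcal G(z)/2$ for all $z$.*
2. *$\langle\nabla\mathcal Q(\Delta),\dot\Delta\rangle\ge c\|\Delta\|^2$ for all $z,z'\in\mathbb B$.*

*Proof.* We have $2W+RL\succeq2\kappa^{-2}I$. By (2), the first inner product is at most
$$-\|\nabla\mathcal E\|^2+C\|\bar y\|\big(\|\nabla\mathcal E\|+\|\bar y\|\big)-2S\kappa^{-2}\|\bar y\|^2 .$$
By (4) and (5), half of the second one is
$$\langle(2\Pi-I)\xi,\dot\xi\rangle-\langle\bar\zeta,\dot\zeta-K\dot\xi\rangle\ge\tfrac\gamma2\|\xi\|^2-C\|\bar\zeta\|\big(\|\xi\|+\|\bar\zeta\|\big)+2S\kappa^{-2}\|\bar\zeta\|^2 .$$
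In both bounds $C$ is independent of $S$ and $\rho$. Both claims follow for large $S$, since $\|\Delta\|^2\le C(\|\xi\|^2+\|\bar\zeta\|^2)$. ∎

### A.3 Leaving the origin

**Lemma A.4 (Symmetry breaking).** *If $\rho$ is small enough, there is $t_*=\lceil C\eta^{-1}n\log n\rceil$ such that, from every stored configuration,*
$$\mathbb P\big(z^{(t)}\in\mathbb B\text{ for all }t\le t_*\big)\le n^{-c}.$$

*Proof.* **Step 1: One-round estimates.** While two coupled copies lie in $\mathbb B$, Lemma A.3 and (3) give, for small $\eta$,
$$\mathbb E\,\partial\mathcal Q\ge\frac{c\eta}{n}\|\Delta\|^2,\qquad\mathbb E\,\partial\|\Delta\|^2\le\frac Cn\|\Delta\|^2 .\tag{6}$$
Moreover, $|\partial\mathcal Q|\le C\|\Delta\|_\infty\big(\|(\nabla\mathcal Q(\Delta))_e\|+\|\Delta_e\|\big)$. So (1) gives
$$\mathbb E(\partial\mathcal Q)^2\le\frac Cn\|\Delta\|_\infty^2\|\Delta\|^2 .\tag{7}$$

To control $\|\Delta\|_\infty$, let
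$$\Phi=\|\xi\|_p^p+\frac BS\|\zeta\|_p^p,\qquad 2<p\le3 .$$
Write $a^{\langle s\rangle}=\operatorname{sgn}(a)|a|^s$, applied entrywise to vectors. Since $0\le J_i\le1+\eta^2$, Taylor's theorem gives
$$|J_i(\Delta_i+b_i)|^p\le|\Delta_i|^p+p\Delta_i^{\langle p-1\rangle}b_i+C\eta^2\|\Delta_e\|^p .$$
Average over $e$, and drop the nonpositive term involving $\Lambda$. We get $\mathbb E\,\partial\Phi\le p\tau\Xi+C\eta^2\|\Delta\|_p^p/n$, where
$$\Xi=\langle\xi^{\langle p-1\rangle},-H\xi-BW\zeta\rangle+B\langle\zeta^{\langle p-1\rangle},W\xi-(2W+RL)\zeta\rangle .$$

By homogeneity and uniform continuity, for all reals $a,a'$,
$$\big|a^{\langle p-1\rangle}a'-a^{\langle p/2\rangle}a'^{\langle p/2\rangle}\big|\le\epsilon_p(|a|^p+|a'|^p),\qquad\text{where }\epsilon_p\to0\text{ as }p\to2 .$$
The matrices in $\Xi$ have bounded absolute row and column sums. So, at a cost of $C\epsilon_p\|\Delta\|_p^p$, we may replace both arguments of each inner product by $\hat\xi=\xi^{\langle p/2\rangle}$ or $\hat\zeta=\zeta^{\langle p/2\rangle}$. The two cross terms then cancel, and (A1) gives
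$$\Xi\le-\hat\xi^\top H\hat\xi-2B\hat\zeta^\top W\hat\zeta+C\epsilon_p\|\Delta\|_p^p\le-(c-C\epsilon_p)\|\Delta\|_p^p+\frac Cn\|\hat\xi\|_1^2 .$$
Hölder's inequality gives $\|\hat\xi\|_1^2/n\le n^{1-p/2}\|\xi\|^p$. Fix $p$ so that $C\epsilon_p\le c/2$, and put $\alpha=p/2-1>0$. For small $\eta$ we conclude that
$$\mathbb E\,\partial\Phi\le Cn^{-1-\alpha}\|\Delta\|^p .\tag{8}$$

**Step 2: Shifted copies.** A unit vector $w$ in the range of $\Pi$ has $\mathcal Q(w,Kw)=1$. By Lemma A.2, there is therefore a vector $z_*=(\hat w,K\hat w)$ with $\mathcal Q(z_*)\ge1/2$ and $\|z_*\|_\infty\le C/\sqrt n$.

Let $\mathbf Z$ be the vector of initial pending noise variables. For $1\le j\le j_*=\lfloor n^{\alpha/26}\rfloor$, start copy $j$ from
$$\operatorname{clip}\big((X,Y)+\mathbf Z+jn^{-2}z_*\big).$$
Shifting a noise variable by $s$ changes its law by at most $\eta^{-2}|s|$ in total variation. So the law of each copy is within $C_\eta/n$ of the law of the original chain.

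Fix two copies $i<j$, and put $s=(j-i)n^{-2}$. Each coordinate of $\Delta^{(0)}$ is bounded in modulus by that of $sz_*$. If both copies start in $\mathbb B$, then at most $2\rho^2n$ coordinates are clipped, so $\|\Delta^{(0)}-sz_*\|\le C\rho s$. For small $\rho$ it follows that
$$\mathcal Q(\Delta^{(0)})\ge s^2/4,\qquad\|\Delta^{(0)}\|^2\le Cs^2,\qquad\Phi^{(0)}\le Cn^{-\alpha}s^p .\tag{9}$$

**Step 3: Two copies separate.** Condition on a start in $\mathbb B$ for both copies. Define the nondecreasing predictable process
$$\mathcal A_t=s^2+\frac1n\sum_{l<t}\|\Delta^{(l)}\|^2 .$$
For $t\le t_*$ we have $n^{-4}\le\mathcal A_t\le n^2$. Therefore
$$\sum_{t<t_*}\frac{\mathcal A_{t+1}-\mathcal A_t}{\mathcal A_{t+1}}\le6\log n .\tag{10}$$
Stop at time $t_*$, or earlier when one of the following occurs:

- (a) a copy leaves $\mathbb B$;
- (b) $\|\Delta^{(t)}\|^2/\mathcal A_t>n^{\alpha/3}$;
- (c) $\Phi^{(t)}/\mathcal A_t^{p/2}>n^{-\alpha/4}$.

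By (6), the ratio in (b) has drift at most $C(\mathcal A_{t+1}-\mathcal A_t)/\mathcal A_{t+1}$. By (9) and (10), its expectation at the stopping time is at most $C\log n$.

By (8), the ratio in (c) has drift at most $Cn^{-1-\alpha/2}$ before stopping. Its expectation at the stopping time is thus at most $C_\eta n^{-\alpha/2}\log n$.

By Markov's inequality, (b) or (c) holds at the stopping time with probability at most $C_\eta n^{-\alpha/4}\log n$. Before stopping, we have $\|\Delta^{(t)}\|_\infty^2\le Cn^{-\alpha/6}\mathcal A_t$.

Let $\mathsf m_l=\partial\mathcal Q-\mathbb E\,\partial\mathcal Q$ for the round from $l$ to $l+1$, and set $\mathsf m_l=0$ after stopping. By (7) and (10), the martingale $\sum_{l<t}\mathsf m_l/\mathcal A_{l+1}$ has variance at most $Cn^{-\alpha/6}\log n$. By Doob's inequality, it stays below $n^{-\alpha/24}$ in modulus, except with probability $Cn^{-\alpha/12}\log n$. In that case, summation by parts gives
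$$\Big|\sum_{l<t}\mathsf m_l\Big|\le2n^{-\alpha/24}\mathcal A_t .$$

Suppose that none of these exceptional events occurs and that both copies stay in $\mathbb B$ until $t_*$. By (6) and (9), for all $t\le t_*$,
$$C\|\Delta^{(t)}\|^2\ge\mathcal Q(\Delta^{(t)})\ge\frac{s^2}4+c\eta(\mathcal A_t-s^2)-2n^{-\alpha/24}\mathcal A_t\ge c'\eta\mathcal A_t .$$
Thus $\mathcal A_{t+1}\ge(1+c''\eta/n)\mathcal A_t$. If the constant in $t_*$ is large, this contradicts $\mathcal A_{t_*}\le n^2$. So both copies stay in $\mathbb B$ with probability at most $n^{-\alpha/13}$.

**Step 4: Conclusion.** Let $p_0$ be the probability in the statement. Apply Bonferroni's inequality to the events that the individual copies stay in $\mathbb B$. It gives
$$1\ge j_*\big(p_0-C_\eta/n\big)-j_*^2\,n^{-\alpha/13}.$$
Hence $p_0\le2/j_*+C_\eta/n$. ∎

### A.4 Critical points

**Lemma A.5.** *There is $\varepsilon_0>0$ such that the following hold for all small $\delta$.*

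1. *If $\|x\|\le\rho\sqrt n$, then $\|z\|^2\le Cn\mathcal G(z)$.*
2. *If $\|x\|>\rho\sqrt n$ and $\mathcal G(z)\le\delta$, then $\mathcal F(z)\le-\varepsilon_0n$.*

*Proof.* For part 1, apply (5) to the pair $0,x$. Here $(M-\Lambda)x=-\nabla\mathcal E(x)$, so $\|\nabla\mathcal E(x)\|\ge\gamma\|x\|/2$. Also $\|y\|\le\|\bar y\|+C\|x\|$.

For part 2, the identity $\Psi(s)-s\psi(s)/2=-|\psi(s)|/4$ gives
$$\mathcal E(x)=\tfrac12\langle x,\nabla\mathcal E(x)\rangle-\tfrac14\|W\psi(x)\|_1 .$$
The first term is at most $\sqrt\delta\,n/2$. For the second, note that
$$\|W\psi(x)\|\ge\|Mx\|-\|\nabla\mathcal E(x)\|\ge(\gamma\rho-\sqrt\delta)\sqrt n .$$
The entries of $W\psi(x)$ are bounded, so $\|W\psi(x)\|_1\ge c\|W\psi(x)\|^2\ge c'n$. Finally, $\|\bar y\|^2\le\delta n$. ∎

### Wrapping up: Proof of Theorem 3.1

On the cube, $\nabla\mathcal F$ is Lipschitz and has bounded entries, and $|\mathcal F(z)|\le C\|z\|^2$. The increment $\partial z$ is $\eta F_e(z)$ plus an error of mean square $O(\eta^4)$. By Lemma A.3,
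$$\mathbb E\,\partial\mathcal F\le-c\eta\mathcal G+C\eta^2,\qquad\mathbb E\,\partial\|z\|^2\le C\eta ,$$
and both increments are bounded.

By Azuma's inequality, the martingale part of either process exceeds $\eta^2(t-s)+\eta n$ over a given interval $[s,t]$ with probability at most $e^{-c\eta^3n}$. Apply also Hoeffding's inequality to the pending noise, truncated at $2$. A union bound shows that, with probability $1-e^{-c_\eta n}$, for all $0\le s<t\le e^{c_\eta n}$,
$$\mathcal F^{(t)}\le\mathcal F^{(s)}+\eta n-\eta\sum_{s\le l<t}\big(c\,\mathcal G^{(l)}-C\eta\big),\tag{11}$$
$$\|z^{(t)}\|^2\le\|z^{(s)}\|^2+C\eta(t-s)+\eta n,\qquad\|X^{(t)}-x^{(t)}\|\le C\eta^2\sqrt n .\tag{12}$$
We work on this event.

Call a time $t$ *critical* if $\mathcal G^{(t)}\le\delta$. By Lemma A.5, a critical time is of one of two kinds.

- It is *central* if $\|z\|^2\le C\delta n$. Then $|\mathcal F|\le C\delta n$.
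- It is *deep* if $\mathcal F\le-\varepsilon_0n$.

Take $\eta$ much smaller than $\delta$. If no time strictly between $s$ and $t$ is critical, then (11) gives
$$\mathcal F^{(t)}\le\mathcal F^{(s)}+2\eta n-c\eta\sum_{s<l<t}\mathcal G^{(l)} .\tag{13}$$
This has two consequences. Since $|\mathcal F|\le Cn$, any $t_0=\lceil Cn/(\eta\delta)\rceil$ consecutive times include a critical one. Also, the critical time that follows a deep time is deep.

Apply Lemma A.4 to the stored configuration at time $t_0$. With probability at least $1-n^{-c}$, the chain is outside $\mathbb B$ at some time in $[t_0,t_0+t_*]$. We claim that a deep time then occurs by time $2t_0+t_*$.

Suppose not. Then the chain visits the outside of $\mathbb B$ between two consecutive critical times, both central. On the way it crosses the shell $\rho\sqrt n/2<\|z\|\le\rho\sqrt n$. By (12), the crossing takes at least $cn/\eta$ rounds. During it $\mathcal G\ge c$, by Lemma A.5. So (13) shows that $\mathcal F$ drops by at least $c'n-2\eta n$ between the two central times. This is impossible for small $\delta$.

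For $t\ge2t_0+t_*$, the last critical time $s\le t$ is therefore deep. The point $x^{(s)}$ belongs to the set defining $\mathcal E_\delta$, so $\mathcal F^{(s)}\le\mathcal E_\delta+\delta n/2$. By (12) and (13),
$$\mathcal E(X^{(t)})\le\mathcal F^{(t)}+C\eta^2n\le\mathcal E_\delta+\delta n .$$
For $\delta\le\varepsilon_0/2$, this is at most $-\varepsilon_0n/2$. On the other hand, (A2) gives
$$\mathcal E(X)\ge-\frac{\kappa}{2n}\sum_{i=1}^k\langle\chi_i,X\rangle^2 .$$
The second conclusion follows. ∎

## B Proof of Theorem 4.1

Here constants depend only on $\gamma$. Take $\nu=d$. Then $H=L-\theta W$, $\|W-I\|\le\beta$ and $\|L-\mathcal L\|\le C\beta$.

**Admissibility.** The first unit eigenvector of $\mathcal L$ is proportional to $W^{1/2}\mathbf 1$, so it is within $C\beta$ of $\mathbf 1/\sqrt n$. The second is within $C\beta$ of $\pm\chi/\sqrt n$, because $\lambda_2$ is at distance at least $\gamma$ from the other eigenvalues.

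Conjugate $\mathcal L$ by an orthogonal matrix within $C\beta$ of the identity. We obtain a matrix $\mathcal L_0$ with the same spectrum, whose first two eigenvectors are exactly $\mathbf 1$ and $\chi$. Put
$$M_0=\theta I-\mathcal L_0-6(2I+R\mathcal L_0)^{-1}.$$
Then $\|M-M_0\|\le C\beta$ and $\|H-(\mathcal L_0-\theta I)\|\le C\beta$.

We have $M_0\chi=\mu\chi$ with $\gamma/2\le\mu\le2$, and $M_0\preceq-\gamma I$ on $\chi^\perp$. Also,
$$\mathcal L_0-\theta I\succeq\gamma I-\tfrac3n\big(\mathbf 1\mathbf 1^\top+\chi\chi^\top\big).$$
So for small $\beta$ the instance is $(\lceil12/\gamma^2\rceil,\gamma/4,1)$-admissible, with $\chi_0=\mathbf 1$ and $\chi_1=\chi$. Apply Theorem 3.1 with a small $\delta$, and require $\beta\le\delta$.

**The double well.** Let $\mathcal E_0(x)=-\frac12x^\top M_0x+\sum_u\Psi(x_u)$. On the cube,
$$|\mathcal E-\mathcal E_0|\le C\beta n,\qquad\|\nabla\mathcal E-\nabla\mathcal E_0\|\le C\beta\sqrt n .$$
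Write $x=a\chi+w$ with $w\perp\chi$, and let $\mathcal E_*(a)=\Psi(a)-\mu a^2/2$. The gradient $\nabla\mathcal E_0(a\chi)=\mathcal E_*'(a)\chi$ is orthogonal to $w$. Since $\Psi$ is convex,
$$\mathcal E_0(x)\ge n\mathcal E_*(a)+\tfrac\gamma2\|w\|^2,\qquad\langle\nabla\mathcal E_0(x),w\rangle\ge\gamma\|w\|^2 .\tag{14}$$

The piecewise linear function $\mathcal E_*'$ vanishes exactly at $0$ and $\pm a_*$, where $a_*=\frac{g}{2(g-\mu)}\in(\frac12+c,\frac23)$. For $|a|\le1$,
$$|\mathcal E_*'(a)|\ge c\operatorname{dist}(a,\{0,\pm a_*\}),\qquad\mathcal E_*(a)-\mathcal E_*(a_*)\ge c(|a|-a_*)^2 .\tag{15}$$

Let $x$ belong to the set defining $\mathcal E_\delta$. By (14), $\|w\|\le C\sqrt{\delta n}$, and hence $|\mathcal E_*'(a)|\le C\sqrt\delta$. By (15), $x$ is within $C\sqrt{\delta n}$ of $0$ or of $\pm a_*\chi$. The condition $\mathcal E(x)\le-\varepsilon_0n$ excludes $0$. The gradient of $\mathcal E_0$ is Lipschitz and vanishes at $\pm a_*\chi$, so
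$$\mathcal E_\delta\le n\mathcal E_*(a_*)+C\delta n .$$

Theorem 3.1, (14) and (15) now show that $X^{(t)}$ is within $C\sqrt{\delta n}$ of $\pm a_*\chi$ throughout the time window. The sign cannot switch, since a round changes only two coordinates. As $a_*>1/2$, at most $C\delta n$ nodes output the wrong label. Choose $\delta\le\varepsilon/C$. ∎

## C Proofs for Section 5

In this appendix, "w.h.p." means with probability $1-o(1)$. We also write $\varphi_i$ for the vector $(\varphi_i(\sigma_u))_u$.

### C.1 Tools

We use three known facts.

**Ihara–Bass formula** [Bas92]. The non-backtracking matrix $\mathcal B$ of any graph satisfies $\det(sI-\mathcal B)=(s^2-1)^{m-n}\det H_s$.

**Non-backtracking spectrum** [BLM18, Theorem 4]. In the model of Definition 2.2, w.h.p. $\mathcal B$ has one eigenvalue $\mu_i+o(1)$ for each $i$ with $\mu_i^2>d$. All its other eigenvalues have modulus at most $\sqrt d+o(1)$.

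**Local convergence** (see [MNS15, BLM18]). Let $\mathcal T$ be a Poisson$(d)$ Galton–Watson tree with root $o$. Given its shape, label it by the stationary Markov chain with transition matrix $T/d$.

For small $c_1$, the balls of radius $c_1\log n$ around two given nodes can be coupled w.h.p. with those of two independent copies of $\mathcal T$. Balls of fixed radius have sizes with bounded moments. Consequently, let a function of a fixed-radius ball be bounded by a polynomial in the size of the ball. Its average over all nodes converges in probability to its expectation on $\mathcal T$. The same holds when the nodes carry independent colors.

### C.2 The Bethe Hessian

Define
$$\mathcal I=\{i:\mu_i/r>1\},\qquad\mathcal I'=\mathcal I\setminus\{1\},\qquad k=|\mathcal I'|\ge1 .$$
For $i\in\mathcal I$, put $\vartheta_i=(r^2-1)(\mu_i/r-1)>0$.

**Lemma C.1.** *W.h.p., $H_r$ has at most $|\mathcal I|$ negative eigenvalues. On any finite tree, $H_r\succeq0$.*

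*Proof.* The matrix $H_{sr}$ is positive definite for large $s$. So each ordered eigenvalue that is negative at $s=1$ vanishes at some $s>1$. A kernel of dimension $j$ gives a zero of the determinant of order at least $j$.

By the Ihara–Bass formula, the number of negative eigenvalues is therefore at most the number of real eigenvalues $\lambda$ of $\mathcal B$ with $\lambda/r>1$, counted with multiplicity. This number is at most $|\mathcal I|$ w.h.p. It is zero for a tree, where $\mathcal B$ is nilpotent. ∎

Let $A^{(l)}$ count non-backtracking walks of length $l$. For $N\ge2$ and $i\in\mathcal I$, define
$$\upsilon_{i,l}=\big(A^{(l)}-\mu_iA^{(l-1)}\big)\varphi_i,\qquad w_i=\varphi_i+\sum_{l=1}^Nr^{-l}\upsilon_{i,l} .$$

**Lemma C.2.** *There is $C$, independent of $N$, such that w.h.p., for all $i,j\in\mathcal I$,*
$$\|w_i\|^2\le Cn,\qquad\langle w_i,\varphi_j\rangle=\mathbf 1_{i=j}\,n+o(n),\qquad\|H_rw_i+\vartheta_i\varphi_i\|^2\le C(d/r^2)^Nn .$$
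*Consequently, for every $\varepsilon>0$, w.h.p.*
$$H_r\succeq-\varepsilon I-\frac1n\sum_{i\in\mathcal I}\vartheta_i\varphi_i\varphi_i^\top .\tag{16}$$

*Proof.* We have $A^2=A^{(2)}+D$, and $AA^{(l)}=A^{(l+1)}+(D-I)A^{(l-1)}$ for $l\ge2$. These identities give
$$H_r\sum_{l=0}^Nr^{-l}A^{(l)}=(r^2-1)I-r^{1-N}A^{(N+1)}+r^{-N}(D-I)A^{(N)} .$$
Subtract $\mu_i/r$ times the same identity for $N-1$, and apply the result to $\varphi_i$. We obtain
$$H_rw_i+\vartheta_i\varphi_i=-r^{1-N}\upsilon_{i,N+1}+r^{-N}(D-I)\upsilon_{i,N} .$$

On $\mathcal T$, condition on the first $l-1$ labeled generations. Then $\upsilon_{i,l}(o)$ has mean zero, and its variance is at most $C$ times the size of generation $l-1$. So $\mathbb E\,\upsilon_{i,l}(o)^2\le Cd^l$. For $l\ge2$ we also have $\mathbb E(d_o-1)^2\upsilon_{i,l}(o)^2\le Cd^l$. Since $r^2>d$, the three estimates follow from local convergence.

Let $\mathsf W$ have columns $w_i/\sqrt n$, for $i\in\mathcal I$. The estimates give
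$$\mathsf W^\top H_r\mathsf W=-\operatorname{diag}(\vartheta_i)+O\big((\sqrt d/|r|)^N\big),\tag{17}$$
which is negative definite for large $N$. By Lemma C.1, $H_r$ is then nonnegative on $\{x:\mathsf W^\top H_rx=0\}$. Decompose an arbitrary vector along this subspace and the span of $\mathsf W$. This gives
$$H_r\succeq H_r\mathsf W\big(\mathsf W^\top H_r\mathsf W\big)^{-1}\mathsf W^\top H_r .$$
For large $N$, the right side is within $\varepsilon$ of $-\frac1n\sum_i\vartheta_i\varphi_i\varphi_i^\top$ in operator norm. ∎

### C.3 The surviving graph

Assign all colors in advance. Call an edge $\{u,v\}$ *ambiguous* if $u$ has another neighbor with the color of $v$, or $v$ has another neighbor with the color of $u$. A node *survives* if none of its edges is ambiguous.

The neighbors of a survivor have distinct colors, so its degree is at most $\Gamma$. Let $G'$ be the graph formed by the edges between survivors. Let $V'$ be the set of their endpoints, $n'=|V'|$, and let $L'$ be the unnormalized Laplacian of $G'$.

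**Lemma C.3.** *W.h.p., from some round $t_1=O(n\log n)$ on, the live nodes are exactly the survivors. For each survivor, $\hat d_u$ and $\hat d'_u$ are then its degrees in the original graph and in $G'$.*

*Proof.* The two slots of an unambiguous edge are written only by that edge, so they always agree.

Now suppose that $u$ has two neighbors $v,v'$ of the same color. Split a block of $3m$ rounds into three equal parts. With probability at least $(1-1/e)^3$, the three parts activate $\{u,v\}$, $\{u,v'\}$ and $\{u,v\}$ respectively. In that case some activation of $\{u,v\}$ compares two stamps drawn in different rounds of the block. They differ with probability $1/2$.

So each block kills $u$ and $v$ with conditional probability at least $1/8$. W.h.p. all deaths occur within $O(m\log n)$ rounds. In another $O(m\log n)$ rounds every edge is activated, and the slots become correct. Finally, $m\le dn$ w.h.p. ∎

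Write $H_r[V']$ for the principal submatrix of $H_r$ on $V'$.

**Lemma C.4.** *For each $B>0$ there are a rational $\gamma\in(0,1]$ and integers $R,\Gamma$ such that the following holds w.h.p. We have $n'\ge n/2$, and on a $k$-dimensional subspace of $\mathbb R^{V'}$,*
$$-x^\top H_r[V']x-B\,x^\top(2I+RL')^{-1}x\ge3\gamma\|x\|^2 .$$

*Proof.* **Removing small components.** Let $\vartheta=\min_{i\in\mathcal I'}\vartheta_i$. Fix $N$ so that the error in (17) has norm at most $\vartheta/4$. For $N'\ge1$, obtain $\bar w_i$ from $w_i$ by setting it to zero on all components with at most $N'$ nodes.

The matrix $H_r$ is block diagonal over the components, and it is nonnegative on trees. Only $o(n)$ nodes lie in small components that are not trees. So w.h.p. every $x=\sum_{i\in\mathcal I'}a_i\bar w_i$ with $\|a\|=1$ satisfies
$$x^\top H_rx\le-\vartheta n/2,\qquad\|x\|^2\le C_1n,\tag{18}$$
where $C_1$ does not depend on $N'$.

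**Smoothing kills the test vectors.** Let $P$ be the symmetric stochastic matrix with entry $1/(2\max(d_u,d_v))$ on each edge $\{u,v\}$, and with the remaining mass on the diagonal. Its spectrum lies in $[0,1]$. Fix $\varepsilon>0$. We claim that there are $N'$ and $l$ such that w.h.p.
$$\|P^l\bar w_i\|^2\le\varepsilon n\qquad\text{for all }i\in\mathcal I'.\tag{19}$$

By local convergence, $\|P^l\bar w_i\|^2/n=\langle\bar w_i,P^{2l}\bar w_i\rangle/n$ tends to
$$\mathbb E\Big[\mathbf 1_{|\mathcal T|>N'}\sum_vP^{2l}(o,v)\,w_i(o)w_i(v)\Big].\tag{20}$$
Let $\mathsf b(v)$ be the size of the ball of radius $N$ around $v$, and let $\lambda=|\mu_i|/d<1$. Given the shape of $\mathcal T$, the product $\varphi_i(\sigma_u)\varphi_i(\sigma_v)$ has mean $(\mu_i/d)^{\operatorname{dist}(u,v)}$. So the conditional mean of $w_i(o)w_i(v)$ has modulus at most
$$C\,\mathsf b(o)\,\mathsf b(v)\,\lambda^{(\operatorname{dist}(o,v)-2N)_+}.$$

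Since $P$ is doubly stochastic, local convergence gives $\mathbb E\sum_vP^{2l}(o,v)\mathsf b(v)^2=\mathbb E\,\mathsf b(o)^2$. By Cauchy–Schwarz, the square of (20) is at most
$$C\,\mathbb E\Big[\mathsf b(o)^2\,\mathbf 1_{|\mathcal T|>N'}\sum_vP^{2l}(o,v)\,\lambda^{2(\operatorname{dist}(o,v)-2N)_+}\Big].$$

On an infinite tree, $P$ is irreducible and preserves the infinite counting measure. Hence $P^{2l}(o,v)\to0$ for each $v$, and the inner sum tends to zero as $l\to\infty$. The upper limit of the expectation is thus at most $\mathbb E[\mathsf b(o)^2\mathbf 1_{N'<|\mathcal T|<\infty}]$. This tends to zero as $N'\to\infty$, which proves (19).

**Restricting to $G'$.** Let $x'$ be the restriction to $V'$ of a vector $x$ as in (18). Obtain $P'$ from $P$ by moving the weights of the edges outside $G'$ to the diagonal, and restricting to $V'$.

The quantities $x'^\top H_r[V']x'$ and $\|P'^lx'\|^2$ are quadratic forms in $a$. Their coefficients are sums of local functions, with polynomial bounds independent of $\Gamma$. Each local function equals its unrestricted version when all colors in a ball of fixed radius are distinct. By dominated convergence, for large $\Gamma$ we have w.h.p.
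$$x'^\top H_r[V']x'\le-\vartheta n/3,\qquad\|P'^lx'\|^2\le2k\varepsilon n .$$
Likewise, the limit of $n'/n$ tends to $1-e^{-d}>1/2$ as $\Gamma\to\infty$.

We have $L'\succeq I-P'$. Also, for $s\in[0,1]$,
$$\frac1{2+Rs}\le\frac{(1-s)^{2l}}2+\frac{1-(1-s)^{2l}}{2+Rs}\le\frac{(1-s)^{2l}}2+\frac{2l}R .$$
Therefore $x'^\top(2I+RL')^{-1}x'\le(k\varepsilon+2lC_1/R)\,n$. Choose $\varepsilon$, and then $R$, so that $B$ times this bound is at most $\vartheta n/6$.

The form in the statement is then at least $\vartheta n/6$ on every $x'$. In particular, these vectors span a space of dimension $k$. Any $\gamma\le\vartheta/(18C_1)$ works. ∎

### Wrapping up: Proof of Theorem 5.1

Take an integer $B\ge2\max_{i\in\mathcal I}\vartheta_i$, and take $\gamma,R,\Gamma$ from Lemma C.4. Condition on the graph, the colors and the first $t_1$ rounds, assuming the conclusions of the lemmas above.

The later rounds that activate edges of $G'$ form an execution of Algorithm 1 on $G'$, started from some configuration. With $\nu=1$, its matrices are
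$$W=I,\qquad H=H_r[V']+2\gamma I,\qquad K=(2I+RL')^{-1}.$$

Let $\chi_0=\mathbf 1$, and let $\chi_1,\dots,\chi_k$ be the restrictions to $V'$ of the vectors $\varphi_i$, $i\in\mathcal I'$. Restricting (16), with $\varepsilon=\gamma$, gives (A1).

The matrix $K$ is positive semidefinite and $K\mathbf 1=\mathbf 1/2$, so $K\succeq\mathbf 1\mathbf 1^\top/(2n')$. Hence $BK$ cancels the term $i=1$ of (16), if it is present. This gives (A2). Lemma C.4 gives (A3).

So the instance is admissible for a constant $\kappa$. We choose $g,S,\eta$ as in Theorem 3.1. The graph $G'$ contains a constant fraction of all edges, so w.h.p. it receives the required $O(n\log n)$ activations within $O(n\log n)$ rounds. For suitable $c,C$, and all $t\in[Cn\log n,e^{cn}]$, we obtain
$$\max_{1\le i\le k}|\langle\chi_i,X^{(t)}\rangle|\ge cn .$$
If $k=1$, this inner product keeps its sign, since it changes by $O(1)$ per round.

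Let $\hat\sigma_u$ denote the output of $u$. Given the schedule and the history of the registers, the outputs in $V'$ are independent with means $X_u^{(t)}$. By Hoeffding's inequality and a union bound, each $\langle\chi_i,\hat\sigma\rangle$ stays within $cn/2$ of $\langle\chi_i,X^{(t)}\rangle$ for exponentially many rounds.

The nodes outside $V'$ output $+1$. Membership in $V'$ depends only on the local shape and colors, which on $\mathcal T$ are independent of the root label. So these nodes contribute $o(n)$ to $\sum_u\varphi_i(\sigma_u)\hat\sigma_u$ for each $i\in\mathcal I'$.

In every round of the window, one of these sums thus has modulus at least $cn/3$. Since $\varphi_i$ has mean zero under $\pi$, the mean outputs of two communities differ by a constant. With two communities we have $k=1$, and the sign is fixed. ∎

### C.4 Proof of Proposition 5.2

Let $l=\lfloor c_1\log n\rfloor$. Choose $c_1$ so small that the two-ball coupling of Section C.1 holds, and that w.h.p. both balls have at most $n^{1/10}$ nodes.

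The state of a node $u$ at round $t$ is determined by the meetings inside its ball, unless some path of $l$ edges ending at $u$ is activated in order. The expected number of paths of $l$ edges ending at $u$ is at most $(\max a_{ij})^l$. When $m\ge dn/4$, each is activated in order with probability at most
$$\binom tl m^{-l}\le\Big(\frac{4et}{l\,dn}\Big)^l .$$
For $t\le cn\log n$ and small $c$, w.h.p. no such path is activated in order.

W.h.p., $m=(1+O(n^{-1/3}))dn/2$. So the sequence of meetings inside the two balls is within $o(1)$ in total variation of the one produced by independent unit-rate Poisson clocks on their edges, run for time $2t/(dn)$.

On $\mathcal T$, the shape is independent of the root label. Hence the outputs and labels of two given nodes are, up to $o(1)$ in total variation, four independent variables. For every $\varphi$ with mean zero under $\pi$, it follows that
$$\mathbb E\Big(\sum_u\varphi(\sigma_u)\hat\sigma_u\Big)^2=o(n^2).$$
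Apply this to $\varphi=\mathbf 1_i/\pi_i-\mathbf 1_j/\pi_j$ for each pair of communities $i,j$. ∎
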